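\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\dG}{\hat{\mathcal G}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\boldsymbol{\Gamma}}
\newcommand{\TT}{\mathbf T}
\newcommand{\UU}{\mathbf U}
\newcommand{\VV}{\mathbf V}
\newcommand{\LL}{\mathbf L}
\newcommand{\KK}{\mathbf K}
\newcommand{\tp}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vi}{\varphi}
\newcommand{\Si}{S^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mult}{\mathsf m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
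\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{\bf Diagonal Crossed Products\\ as Universal Bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a finite dimensional weak quasi--Hopf algebra and let
$(\la,\rho)$ be a quasi--commuting pair of $\G$--coactions on an algebra
$\M$. By a theorem of Hau{\ss}er and Nill, adjoining to $\M$ a universal
coherent $\la\rho$--intertwiner $\GG$ produces an algebra with underlying
space $\dG\tp\M\cong\M\tp\dG$, or an explicit direct summand in the weak
case. We give a short and self--contained proof of the full theorem.
We impose only the linear relation $\GG\la(m)=\rho^{op}(m)\GG$, which
defines an $\M$--bimodule $\N$ of the required size, and show that the
tensor powers of $\N$ are universal for relations of the same kind. The
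product, its associativity and the universal property of the algebra all
follow from this. Drinfeld's twist, two--sided coactions and categorical
coherence theorems are not needed, and the weak case requires no separate
treatment.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction and summary of results}

Quasi--Hopf algebras were introduced by Drinfeld \cite{Dr}. Their weak
version, in which $\Delta(1)\neq1\tp1$ is allowed, was proposed by Mack
and Schomerus \cite{MS} as a symmetry of low dimensional quantum field
theories. The dual $\dG$ of such an algebra $\G$ need not be associative,
so the usual formulas for crossed products and quantum doubles are not
available. Majid \cite{M} described the double by reconstruction from its
modules. Hau{\ss}er and Nill \cite{HN} then realized it on the space
$\dG\tp\G$, as a special case of their {\em diagonal crossed product}.

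This is the algebra obtained from an algebra $\M$, equipped with a left
coaction $\la$ and a right coaction $\rho$, by adjoining the entries of a
generating matrix $\TT$ subject to
\begin{gather}
\TT\,\la(m)=\rho^{op}(m)\,\TT\quad(m\in\M),\qquad \TT\,\la(1)=\TT,
\label{lin}\\
\phi_\rho^{312}\,\TT^{13}\,(\phi_{\la\rho}^{-1})^{132}\,\TT^{23}\,\phi_\la
=(\Delta\tp\id)(\TT),\qquad(\ep\tp\id)(\TT)=1_\M.
\label{quad}
\end{gather}
The difficulty is to determine the size of the algebra so presented.
Recalling the definitions in Section~2, we are going to prove the
following result, which comprises Theorems I, II and III of \cite{HN}.

\begin{maintheorem}
Let $\G$ be a finite dimensional weak quasi--Hopf algebra with invertible
antipode, coacting on an algebra $\M$ by a quasi--commuting pair
$(\la,\rho,\phi_\la,\phi_\rho,\phi_{\la\rho})$.
\begin{enumerate}
\item There are a unital algebra extension $\M_1\supset\M$ and a linear
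map $\Gamma:\dG\to\M_1$ such that $\M$ and $\Gamma(\dG)$ generate $\M_1$
and the following holds. For every algebra map $\gamma:\M\to\A$, the
algebra maps $\gamma_T:\M_1\to\A$ extending $\gamma$ correspond
bijectively, via
\[
\gamma_T(\Gamma(\vi))=(\vi\tp\id)(\TT),\qquad\vi\in\dG,
\]
to the solutions $\TT\in\G\tp\A$ of \eqref{lin} and \eqref{quad}, where
elements of $\M$ are mapped to $\A$ by $\gamma$.
\item The pair $(\M_1,\Gamma)$ is determined by part 1 up to a unique
isomorphism which fixes $\M$ and respects $\Gamma$.
\item There are $q_\rho\in\M\tp\G$ and $p_\la\in\G\tp\M$ for which the
maps
\begin{align*}
\mu_L&:\dG\tp\M\to\M_1,&
\vi\tp m&\mapsto(\id\tp\vi_{(1)})(q_\rho)\,\Gamma(\vi_{(2)})\,m,\\
\mu_R&:\M\tp\dG\to\M_1,&
m\tp\vi&\mapsto m\,\Gamma(\vi_{(1)})\,(\vi_{(2)}\tp\id)(p_\la)
\end{align*}
are surjective.
\item Put $\delta_l=(\la\tp\id)\circ\rho$ and
$\delta_r=(\id\tp\rho)\circ\la$. Then
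\begin{align*}
P_L(\vi\tp m)&=\vi_{(2)}\tp
 (\vi_{(3)}\tp\id\tp\vi_{(1)}\Si)(\delta_l(1))\,m,\\
P_R(m\tp\vi)&=m\,(\vi_{(3)}\Si\tp\id\tp\vi_{(1)})(\delta_r(1))\tp\vi_{(2)}
\end{align*}
are projections with $\Ker P_{L/R}=\Ker\mu_{L/R}$. In particular, $\mu_L$
and $\mu_R$ are bijective if $\la$ and $\rho$ are unital, as they are in
the quasi--Hopf case.
\end{enumerate}
\end{maintheorem}

The proof in \cite{HN} combines $\la$ and $\rho$ into a two--sided coaction
with a five--leg reassociator. A product on $\dG\tp\M$ is written down
with the help of Drinfeld's twist $f$, which measures the failure of $S$
to be an anti--coalgebra map. One then verifies associativity and converts
the multiplication rule into \eqref{quad}, which takes further identities
for $f$. Bulacu, Panaite and Van Oystaeyen \cite{BPV} extended this product
from $\dG$ to arbitrary bimodule algebras, and its universal property in
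that setting is given in \cite{AP}. The L--R--smash product of \cite{PV}
has a multiplication rule free of the antipode; it is tied to the Theorem
by an isomorphism with the diagonal crossed product. Categorical
constructions which explain associativity are due to Schauenburg
\cite{Sch1,Sch2}.

Here we do not start from a product at all. We regard \eqref{lin} as the
presentation of an $\M$--{\em bimodule} $\N$ with generating matrix $\GG$.
Parts 3 and 4 only concern this bimodule, and we read them off from its
construction. The left hand side of the first equation in \eqref{quad}
defines a quasi--associative operation $*$ on solutions of \eqref{lin}. Our
key step (Proposition~\ref{divide}) shows that one can divide by $\GG$ with
respect to $*$. Consequently a bimodule map on $\N\tp_\M\N$ is specified by
its value on $\GG*\GG$, and \eqref{quad} becomes the {\em definition} of a
product on $\N$. Associativity has to be tested on the single element
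$(\GG*\GG)*\GG$, where it is the quasi--coassociativity of $\Delta$. We never
have to move the antipode past a coproduct, which is why $f$ and all
identities involving it disappear.

Defining a product by a universal property, and deducing associativity from
uniqueness, is the method by which Day and Street \cite{DS} and Brugui\`eres
and Virelizier \cite{BV} obtain the central monad; see \cite[Sect.~3]{Ko}
for finite bimodule categories. This is the work closest in spirit to ours,
and Corollary~\ref{powers} plays the role of the Fubini theorem for coends.
To deduce the Theorem along that route one has to set up the rigid
category $\Rep\G$ and its bimodule category $\Rep\M$, with truncated tensor
products and without finiteness of $\M$, invoke coherence, compute the
coend, and translate back. Working with $\N$ makes these steps unnecessary.
From \cite{HN} we take the elements $p_\rho,q_\rho$, five twist--free
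identities for them (Lemma~\ref{pq}), and the linear correspondence between
intertwiners and implementers (Lemma~\ref{transpose}). These are proved
again below, so that the argument rests on the axioms alone.

The paper is arranged as follows. Section~2 lists the axioms. Section~3
introduces intertwiners with values in bimodules and their $*$--product. In
Section~4 we construct $\N$ and prove the division property. The Theorem is
deduced in Section~5, and Section~6 makes the product explicit. The proof of
Lemma~\ref{pq} is placed in the Appendix.

\section{Weak quasi--Hopf algebras and coactions}

Algebras are associative and unital over $\mathbb C$ (any field would do),
but algebra maps need not preserve units. Summation symbols are suppressed.
Given algebra maps $s,t:\mathcal B\to\mathcal B'$ and $x\in\mathcal B'$, we
write
\[
x:s\to t\qquad\text{if}\qquad x\,s(y)=t(y)\,x\quad(y\in\mathcal B)
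\quad\text{and}\quad x\,s(1)=x.
\]
Such arrows compose by multiplication, with identities $s(1)$. We call $x$
{\em quasi--invertible} if it has an inverse arrow $\bar x:t\to s$, that is,
$\bar xx=s(1)$ and $x\bar x=t(1)$. For unital maps this is ordinary
invertibility. The inverse in \eqref{quad} is meant in this sense.

A {\em weak quasi--Hopf algebra} $\G$ has algebra maps $\Delta:\G\to\G\tp\G$
and $\ep:\G\to\mathbb C$ with $(\ep\tp\id)\Delta=(\id\tp\ep)\Delta=\id$, and
a quasi--invertible $\phi:(\Delta\tp\id)\Delta\to(\id\tp\Delta)\Delta$
obeying Drinfeld's pentagon equation and
$(\id\tp\ep\tp\id)(\phi)=\Delta(1)$. It also has an anti--automorphism $S$
and elements $\alpha,\beta$ such that
\begin{gather}
S(g_{(1)})\alpha g_{(2)}=\ep(g)\alpha,\qquad
g_{(1)}\beta S(g_{(2)})=\ep(g)\beta,\label{S1}\\
\phi^1\beta S(\phi^2)\alpha\phi^3=1
=S(\bar\phi^1)\alpha\bar\phi^2\beta S(\bar\phi^3).\label{S2}
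\end{gather}
Applying $\ep$ gives $\ep(\alpha)\ne0$ and $\ep S=\ep$. The coproduct
$\vi\mapsto\vi_{(1)}\tp\vi_{(2)}$ of $\dG$ is dual to the product of $\G$.

From now on all copies of $\G$ stand to the left of $\M$, and {\em we write
$\rho$ for $\rho^{op}$}. Thus $\rho(m)=m_{(1)}\tp m_{(0)}\in\G\tp\M$. We
abbreviate $g\tp1$ to $g$ and $1\tp m$ to $m$. Single upper indices denote
tensor components, and lower indices give the positions of the $\G$--legs.
Two juxtaposed lower indices indicate a coproduct, as in
$x_{12,3}=(\Delta\tp\id\tp\id)(x)$ or $\la_{12}=(\Delta\tp\id)\la$. The maps
$\la_i$ and $\rho_i$ act on the $\M$--leg and put the new $\G$--leg in
position $i$, and $\ep_i$ applies $\ep$ to leg $i$. In $\G\tp\G\tp\M$ we put
\[
a:=\phi_\la,\qquad b:=\phi_{\la\rho}^{132},\qquad c:=\phi_\rho^{312}.
\]
In each case this just moves the $\M$--leg to the end. The definitions of
\cite[Sects.~7, 8, 13]{HN} now take the following form.

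\begin{definition}
A {\em quasi--commuting pair of coactions} consists of algebra maps
$\la,\rho:\M\to\G\tp\M$ with $\ep_1\la=\ep_1\rho=\id$ and quasi--invertible
elements
\begin{equation}\label{abc}
a:\la_{12}\to\la_2\la_1,\qquad b:\la_1\rho_2\to\rho_2\la_1,\qquad
c:\rho_1\rho_2\to\rho_{12},
\end{equation}
such that $\ep_i(a)=\la(1)$ and $\ep_i(c)=\rho(1)$ for $i=1,2$, and
\begin{align}
a_{2,3}\,a_{1,23}\,\phi&=\la_3(a_{1,2})\,a_{12,3},\label{P1}\\
b_{2,3}\,\la_2(b_{1,3})\,a_{1,2}&=\rho_3(a_{1,2})\,b_{12,3},\label{P2}\\
c_{2,3}\,\rho_2(b_{1,3})\,b_{1,2}&=b_{1,23}\,\la_1(c_{2,3}),\label{P3}\\
\phi\,c_{12,3}\,c_{1,2}&=c_{1,23}\,\rho_1(c_{2,3}).\label{P4}
\end{align}
\end{definition}

We shall move factors across these equations by means of their
quasi--inverses. In the weak case this is justified as follows. Each
equation is a pentagon whose vertices are algebra maps
$\M\to\G^{\tp3}\tp\M$. The factors in which $\Delta$, $\la$ or $\rho$ has
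been applied to a reassociator are invertible arrows between vertices. The
other factors become so after multiplication by $s(1)$, where $s$ is their
source vertex. These idempotents pass along a product and are absorbed by
any factor of the first kind. So every rearrangement is valid which leaves
a factor of the first kind on each side, and we use no others.

Applying $\ep$ to legs 1 and 2 of \eqref{P2} shows that the invertible arrow
$\ep_1(b):\rho\to\rho$ is idempotent. Legs 2 and 3 of \eqref{P3} give the
same for $\ep_2(b):\la\to\la$. Hence
\begin{equation}\label{epb}
\ep_1(b)=\rho(1),\qquad\ep_2(b)=\la(1).
\end{equation}
As $\ep_i$ sends $a,b,c$ to identity arrows, it takes the same values on
$\bar a,\bar b,\bar c$.

Finally, the axioms have a {\em mirror symmetry}. Reverse the multiplication
in $\G$ and $\M$, reverse the order of the $\G$--legs, keep $S$, and
interchange
\begin{equation}\label{mirror}
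\alpha\leftrightarrow\beta,\qquad\la\leftrightarrow\rho,\qquad
a\leftrightarrow c.
\end{equation}
This preserves \eqref{S1}--\eqref{abc} and exchanges \eqref{P1} with
\eqref{P4} and \eqref{P2} with \eqref{P3}.

\section{Intertwiners and implementers}

By a bimodule we mean a unital $\M$--bimodule, and $\Hom$ denotes bimodule
maps. Such maps are applied to the last leg of a tensor. If
$\pi:\G\to\HH$ is an algebra map, we let a $\G$--leg act on an $\HH$--leg
through $\pi$ and omit $\pi$ from the notation. We put
$\pi\boxtimes\pi':=(\pi\tp\pi')\Delta$.

\begin{definition}
An {\em intertwiner of type $\pi$} in a bimodule $\E$ is an element
$\TT\in\HH\tp\E$ with $\TT\la(m)=\rho(m)\TT$ for all $m\in\M$ and
$\TT\la(1)=\TT$. They form a space $I_\pi(\E)$, and we write $I$ for
$I_\id$. We call $\TT$ {\em universal} if for every bimodule $\E'$ the map
$\Hom(\E,\E')\to I_\pi(\E')$, $f\mapsto f(\TT)$, is bijective.
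\end{definition}

For $\TT\in I_\pi(\E)$ and $\UU\in I_{\pi'}(\E')$, the relations
\eqref{abc} show that
\begin{equation}\label{star}
\TT*\UU:=c\,\TT_1\,\bar b\,\UU_2\,a\ \in\
I_{\pi\boxtimes\pi'}(\E\tp_\M\E').
\end{equation}
Clearly $(f\tp f')(\TT*\UU)=f(\TT)*f'(\UU)$ for bimodule maps $f,f'$. The
four pentagons make this operation quasi--associative, much as they make the
product of \cite{PV} associative.

\begin{lemma}\label{assoc}
For intertwiners $\TT,\UU,\VV$ of type $\id$ we have
\[
\phi\,\big((\TT*\UU)*\VV\big)=\big(\TT*(\UU*\VV)\big)\,\phi.
\]
\end{lemma}

\begin{proof}
We use first \eqref{P4} and \eqref{P2}, then the intertwining relations, and
finally \eqref{P3} and \eqref{P1}:
\begin{align*}
&\phi\,c_{12,3}c_{1,2}\;\TT_1\;\bar b_{1,2}\;\UU_2\;
 a_{1,2}\bar b_{12,3}\;\VV_3\;a_{12,3}\\
&\quad=c_{1,23}\rho_1(c_{2,3})\;\TT_1\;\bar b_{1,2}\;\UU_2\;
 \la_2(\bar b_{1,3})\bar b_{2,3}\rho_3(a_{1,2})\;\VV_3\;a_{12,3}\\
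&\quad=c_{1,23}\;\TT_1\;\la_1(c_{2,3})\bar b_{1,2}\rho_2(\bar b_{1,3})\;
 \UU_2\;\bar b_{2,3}\;\VV_3\;\la_3(a_{1,2})a_{12,3}\\
&\quad=c_{1,23}\;\TT_1\;\bar b_{1,23}c_{2,3}\;\UU_2\;\bar b_{2,3}\;
 \VV_3\;a_{2,3}a_{1,23}\,\phi.\qedhere
\end{align*}
\end{proof}

The antipode serves to solve the intertwining relation for the left action
of $\M$. For this we need the elements
\begin{equation}\label{defpq}
q:=\Si(\alpha c^2)c^1\tp c^3,\qquad
p:=\bar c^1\beta S(\bar c^2)\tp\bar c^3
\end{equation}
of $\G\tp\M$. Up to the order of the legs they are $q_\rho$ and $p_\rho$ of
\cite{HN}. The mirror image of $q$ is $p_\la:=a^2\Si(a^1\beta)\tp a^3$.

\begin{lemma}\label{pq}
For all $m\in\M$,
\begin{align}
\Si(m_{(1)})\,q\,\rho(m_{(0)})&=m\,q,&
\Si(p^1)\,q\,\rho(p^2)&=\rho(1),\label{q}\\
\rho(m_{(0)})\,p\,S(m_{(1)})&=p\,m,&
\rho(q^2)\,p\,S(q^1)&=\rho(1),\label{p}
\end{align}
and in $\G\tp\G\tp\M$,
\begin{equation}\label{qb}
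\la_1(q_2)\,\bar b=\la_1(1)\,\Si(b^2)_2\;q_2\,\rho_2(b^3)\,b^1_1.
\end{equation}
\end{lemma}

Each of these identities is obtained by contracting legs in a single axiom,
see the Appendix. We state their first consequence for a general module,
since it will be applied twice.

\begin{lemma}\label{transpose}
Let $\F$ be a unital left $\G\tp\M$--module with a commuting, possibly
non--unital, right action $X\mapsto X\cdot m$ of $\M$. Define a right action
of $\G\tp\M$ by $X\triangleleft(g\tp m):=\Si(g)X\cdot m$. Then $T\mapsto qT$
is a bijection
\[
\{T\mid T\cdot m=\rho(m)T\ \ \forall m,\ \ T\cdot1=T\}\longrightarrow
\{L\mid mL=L\triangleleft\rho(m)\ \ \forall m\}
\]
with inverse $L\mapsto L\triangleleft p$.
\end{lemma}

\begin{proof}
For $T$ in the first set we have
$(qT)\triangleleft(g\tp m)=\Si(g)\,q\,\rho(m)\,T$. So \eqref{q} gives
$(qT)\triangleleft\rho(m)=m\,qT$ and $(qT)\triangleleft p=T$.

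For $L$ in the second set we have
$(g\tp m)(L\triangleleft p)=L\triangleleft\big(\rho(m)\,p\,S(g)\big)$. So
\eqref{p} gives
$\rho(m)(L\triangleleft p)=L\triangleleft(pm)=(L\triangleleft p)\cdot m$,
which equals $L\triangleleft p$ for $m=1$, and
$q(L\triangleleft p)=L\triangleleft\rho(1)=L$.
\end{proof}

The basic case is $\F=\G\tp\E$ with $X\cdot m=X\la(m)$. Here we denote the
action $\triangleleft$ by
\begin{equation}\label{prec}
X\prec(g\tp m):=\Si(g)\,X\,\la(m).
\end{equation}
This formula makes sense for any right $\M$--module $\E$. For a bimodule, the
lemma identifies $I(\E)$ with the space of {\em implementers}, that is, of
elements $\LL\in\G\tp\E$ with $m\LL=\LL\prec\rho(m)$ for all $m$.

\section{The universal bimodule}

\subsection{The universal intertwiner}

Let $e_\mu\in\G$ and $e^\mu\in\dG$ be dual bases. Consider the free right
$\M$--module $\dG\tp\M$ and the matrix $\KK:=e_\mu\tp(e^\mu\tp1)$ of its
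generators. A right $\M$--linear map $\dG\tp\M\to\E$ is given by an
arbitrary value on $\KK$ in $\G\tp\E$. We may therefore let $m\in\M$ act
from the left by the right linear map with
\[
m\KK:=\KK\prec\rho(m).
\]
This is an action, since $n(m\KK)=(n\KK)\prec\rho(m)=\KK\prec\rho(nm)$. In
particular $1_\M$ acts by a projection. Applying $\vi\tp\id$ to
$\KK\prec\rho(1)=\Si(1_{(1)})\KK\la(1_{(0)})$ shows that this projection is
$P_L$. We put
\begin{equation}\label{defN}
\N:=P_L(\dG\tp\M),\qquad\LL:=P_L(\KK),\qquad\GG:=\LL\prec p,
\end{equation}
and $\Gamma(\vi):=(\vi\tp\id)(\GG)$. Then $\N$ is a bimodule and $\LL$ is an
implementer whose entries generate $\N$ as a right module. By
Lemma~\ref{transpose}, $\GG\in I(\N)$ and $q\GG=\LL$.

For a bimodule $\E$, let $[\N,\E]$ be the bimodule of right $\M$--linear maps
$f:\N\to\E$, with $(mfn)(x):=mf(nx)$. These are the same as the right linear
maps on $\dG\tp\M$ with $fP_L=f$. Hence $f\mapsto f(\LL)$ is a bijection
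\begin{equation}\label{eval}
[\N,\E]\cong\{W\in\G\tp\E\mid W\prec\rho(1)=W\},\qquad
(mfn)(\LL)=m\,f(\LL)\prec\rho(n).
\end{equation}
Note that the formulas for $\mu_L$ and $\mu_R$ only involve the bimodule
structure, so they define maps into $\N$.

\begin{proposition}\label{univ}\mbox{}
\begin{itemize}
\item[(i)] The intertwiner $\GG\in I(\N)$ is universal.
\item[(ii)] The maps $\mu_{L/R}$ are onto $\N$, and $P_{L/R}$ are projections
with $\Ker\mu_{L/R}=\Ker P_{L/R}$.
\item[(iii)] The map $\M\to\N$, $m\mapsto\Gamma(\ep)m$, is injective.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{eval}, $f\mapsto f(\LL)$ identifies the bimodule maps
$\N\to\E$ with the implementers in $\E$. Since $f(\GG)=f(\LL)\prec p$, the
claim follows from Lemma~\ref{transpose}.

(ii) We have $\mu_L(\vi\tp m)=(\vi\tp\id)(q\GG)\,m=P_L(\vi\tp m)$. The mirror
symmetry \eqref{mirror}, which also exchanges the two sides of a bimodule,
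leaves the definition of $I(\E)$ unchanged. The mirror image of
\eqref{defN} is therefore a universal intertwiner $\GG'$ in the image $\N'$
of the projection $P_R$, with $m\,(\vi\tp\id)(\GG'p_\la)=P_R(m\tp\vi)$. By
universality there is an isomorphism $\N'\to\N$ taking $\GG'$ to $\GG$. Its
composite with $P_R$ is $\mu_R$.

(iii) From $\ep S=\ep$ we get $\ep_1(\LL)=\ep\tp1\in\dG\tp\M$. Thus
$\ep_1(q)\,\Gamma(\ep)m=\ep_1(\LL)m=\ep\tp m$.
\end{proof}

\subsection{Division by the universal intertwiner}

Evaluation is a bimodule map $[\N,\E]\tp_\M\N\to\E$. In the next proposition
and its proof we apply it without mention.

\begin{proposition}\label{divide}
For every algebra map $\pi:\G\to\HH$ and every bimodule $\E$, the map
\[
I_\pi([\N,\E])\longrightarrow I_{\pi\boxtimes\id}(\E),\qquad
\TT\longmapsto\TT*\GG,
\]
is bijective.
\end{proposition}

\begin{proof}
Put $\F:=\rho_1(1)(\HH\tp\G\tp\E)$. We extend \eqref{prec} to a right action
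of $\HH\tp\G\tp\M$ on $\F$ by
\[
X\prec(h\tp g\tp m):=\Si(g)_2\,X\,h_1\la_2(m).
\]
It commutes with left multiplication by $\rho_1(\M)$. Consider the following
subspaces of $\F$, the conditions being imposed for all $m\in\M$:
\begin{align*}
\mathcal W&:=\{W\mid\rho_1(m)W=W\prec\rho_2\la_1(m)\},\\
\mathcal Z&:=\{Z\mid\rho_1(m)Z=Z\prec\la_1\rho_2(m)\},\\
\mathcal Y&:=\{Y\mid\rho_1\rho_2(m)Y=Y\la_2\la_1(m),\ \ Y\la_2\la_1(1)=Y\}.
\end{align*}
There are four bijections
\[
I_\pi([\N,\E])\longrightarrow\mathcal W\longrightarrow\mathcal Z
\longleftarrow\mathcal Y\longrightarrow I_{\pi\boxtimes\id}(\E).
\]
\begin{enumerate}
\item $\TT\mapsto W=\TT_1\LL_2$. By \eqref{eval} this identifies
$\HH\tp[\N,\E]$ with the elements of $\HH\tp\G\tp\E$ fixed by
$\prec\rho_2(1)$. It takes $\rho(m)\TT$ to $\rho_1(m)W$ and $\TT\la(m)$ to
$W\prec\rho_2\la_1(m)$. Every $W\in\mathcal W$ is fixed by $\prec\rho_2(1)$,
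because $W=W\prec\rho_2\la_1(1)$.
\item $W\mapsto W\prec b$. By \eqref{abc} this maps $\mathcal W$ to
$\mathcal Z$ and has the inverse $Z\mapsto Z\prec\bar b$.
\item $Y\mapsto\rho_1(q_2)Y$. This is Lemma~\ref{transpose}, where $g\tp m$
acts on $\F$ from the left as $g_2\rho_1(m)$ and $X\cdot m:=X\la_2\la_1(m)$.
Indeed, $X\triangleleft\rho(m)=X\prec\la_1\rho_2(m)$.
\item $Y\mapsto cYa$. By \eqref{abc} this has the inverse
$X\mapsto\bar cX\bar a$.
\end{enumerate}
It remains to identify the composite. For $\TT\in I_\pi([\N,\E])$ the element
$Y:=\TT_1\bar b\,\GG_2$ lies in $\mathcal Y$. Using \eqref{qb} and
$q\,\rho(m)\GG=\LL\la(m)$ we find
\begin{equation}\label{key}
\rho_1(q_2)\,Y=\TT_1\,\la_1(q_2)\,\bar b\,\GG_2
=\Si(b^2)_2\,\TT_1\LL_2\,b^1_1\la_2(b^3)=(\TT_1\LL_2)\prec b.
\end{equation}
So the composite sends $\TT$ to $cYa=\TT*\GG$.
\end{proof}

\begin{corollary}\label{powers}
The intertwiners $\GG*\GG$ in $\N\tp_\M\N$ and $(\GG*\GG)*\GG$ in
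$\N\tp_\M\N\tp_\M\N$ are universal, of types $\Delta$ and
$(\Delta\tp\id)\Delta$, respectively.
\end{corollary}

\begin{proof}
If $\UU\in I_\pi(\E')$ is universal, then so is $\UU*\GG$, because
$f\mapsto f(\UU*\GG)$ is the composite
\[
\Hom(\E'\tp_\M\N,\E)\cong\Hom(\E',[\N,\E])\cong I_\pi([\N,\E])
\cong I_{\pi\boxtimes\id}(\E).
\]
Apply this to $\UU=\GG$ and then to $\UU=\GG*\GG$.
\end{proof}

\section{Proof of the main theorem}

We take $\M_1:=\N$. Since $\GG_{12}=(\Delta\tp\id)(\GG)$ is an intertwiner of
type $\Delta$, Corollary~\ref{powers} provides a unique bimodule map
\begin{equation}\label{mult}
\mult:\N\tp_\M\N\to\N\qquad\text{with}\qquad\mult(\GG*\GG)=\GG_{12}.
\end{equation}
This is our product.

\medskip\noindent{\em Associativity.}
Put $\GG_{(12)3}:=((\Delta\tp\id)\Delta\tp\id)(\GG)$ and define
$\GG_{1(23)}$ likewise. Applying $\Delta$ to leg 1 or leg 2 of \eqref{mult}
gives
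\[
\mult(\GG_{12}*\GG)=\GG_{(12)3},\qquad\mult(\GG*\GG_{12})=\GG_{1(23)}.
\]
So $\mult(\mult\tp\id)$ maps $(\GG*\GG)*\GG$ to $\GG_{(12)3}$. By
Lemma~\ref{assoc} the same element equals $\bar\phi\,(\GG*(\GG*\GG))\,\phi$,
and $\mult(\id\tp\mult)$ maps it to $\bar\phi\,\GG_{1(23)}\phi=\GG_{(12)3}$.
The two maps agree on a universal intertwiner, so they are equal.

\medskip\noindent{\em The unit.}
Let $u:=\Gamma(\ep)$. Applying $\ep$ to $\GG\la(m)=\rho(m)\GG$ gives $um=mu$.
By the counit conditions, including \eqref{epb}, applying $\ep_1$ and $\ep_2$
to \eqref{mult} gives $u\GG=\GG=\GG u$. Thus left and right multiplication by
$u$ are bimodule maps fixing $\GG$, and so they are the identity. Hence
$m\mapsto um$ is a unital algebra map $\M\to\M_1$ which induces the given
bimodule structure. It is injective by Proposition~\ref{univ}(iii).

Parts 3 and 4 are now Proposition~\ref{univ}(ii). In particular, $\M$ and
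$\Gamma(\dG)$ generate $\M_1$.

\medskip\noindent{\em The universal property.}
By construction $\GG$ satisfies \eqref{lin} and \eqref{quad}. So does its
image $\TT$ under any algebra map extending $\gamma$, and $\TT$ determines
that map. Conversely, let $\TT\in\G\tp\A$ be a solution. By \eqref{lin} its
entries lie in $\gamma(1)\A\gamma(1)$, so we may assume that $\gamma$ is
unital. Then $\A$ is a bimodule and $\TT\in I(\A)$. Let $\gamma_T:\N\to\A$ be
the bimodule map with $\gamma_T(\GG)=\TT$. It extends $\gamma$, since
$\gamma_T(u)=\ep_1(\TT)=1$. The bimodule maps
\[
x\tp y\mapsto\gamma_T(x)\gamma_T(y)\qquad\text{and}\qquad
x\tp y\mapsto\gamma_T(xy)
\]
send $\GG*\GG$ to the two sides of the first equation in \eqref{quad}. They
are therefore equal, and $\gamma_T$ is multiplicative. This proves part 1.

\medskip\noindent{\em Uniqueness.}
Let $(\tilde\M_1,\tilde\Gamma)$ also satisfy part 1. The matrix
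$e_\mu\tp\tilde\Gamma(e^\mu)$ corresponds to the identity of $\tilde\M_1$, so
it solves \eqref{lin} and \eqref{quad}. Part 1 then gives unique algebra maps
$\M_1\rightleftarrows\tilde\M_1$ which fix $\M$ and exchange $\Gamma$ and
$\tilde\Gamma$. Both composites fix the generators. This proves part 2.\qed

\section{Examples and applications}

\subsection{The multiplication rule}

Although the proof needs no formula for the product, it yields one. Let $\TT$
in \eqref{key} be left multiplication by $\GG$ in $\M_1$. Then
$Y=\bar c\,\GG_{12}\bar a$, and the generating matrix $\LL$ of
$P_L(\dG\tp\M)$ obeys
\begin{equation}\label{formula}
m\LL=\LL\prec\rho(m),\qquad
\LL_1\LL_2=\Big(\rho_1(q_2)\,\bar c\,(\LL\prec p)_{12}\,\bar a\Big)
\prec\bar b.
\end{equation}
By part 2 of the Theorem this is the product of the left diagonal crossed
product of \cite{HN}, written without Drinfeld's twist. For $\M=\G$, with
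both coactions given by $\Delta$ and all reassociators by $\phi$, it is the
product of the quantum double. For a Hopf algebra with strictly commuting
ordinary coactions, $a,b,c,p,q$ are all trivial. Then $\LL=\GG$, and
\eqref{formula} says that $\dG$ is a subalgebra with
$m\GG=\Si(m_{(1)})\GG\la(m_{(0)})$.

\subsection{The representation theoretic interpretation}

For a left $\M$--module $X$, an element of $I(\End X)$ is a natural family of
$\M$--linear maps $V\odot X\to X\odot V$, $V\in\Rep\G$, in the notation of
\cite[Sects.~9, 10.3]{HN}. The operation $*$ composes two such families, and
\eqref{quad} is the hexagon axiom with its unit condition. In this language
$\N\tp_\M-$ is the analogue for $\Rep\M$ of the central monad of
\cite{DS,BV}. None of this was used above.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{pq}]
Put $\nu(g\tp h):=\Si(\alpha h)g$ and $\omega(g\tp h):=g\beta S(h)$. Letting
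these maps act on the $\G$--legs, we have $q=\nu(c)$ and $p=\omega(\bar c)$.
The definitions and \eqref{S1} give
\begin{align*}
\nu(X(g\tp h))&=\Si(h)\nu(X)g,&\nu(\Delta(k)X)&=\ep(k)\nu(X),\\
\omega((g\tp h)X)&=g\,\omega(X)S(h),&\omega(X\Delta(k))&=\ep(k)\omega(X).
\end{align*}
The first identity in \eqref{q} is thus $\nu$ applied to
$c\,\rho_1\rho_2(m)=\rho_{12}(m)\,c$. The first identity in \eqref{p} is
$\omega$ applied to $\rho_1\rho_2(m)\,\bar c=\bar c\,\rho_{12}(m)$. Since
$\ep_2(\bar b)=\la(1)$, equation \eqref{qb} is $\nu$ applied to legs 2 and 3
of \eqref{P3}, written as
\[
\la_1(c_{2,3})\,\bar b_{1,2}=\bar b_{1,23}\,c_{2,3}\,\rho_2(b_{1,3}).
\]

For the two remaining identities put
\[
\sigma(g\tp h\tp k):=k\Si(\alpha h\beta)g,\qquad
\tau(g\tp h\tp k):=g\beta S(h)\alpha k.
\]
By \eqref{S2} we have $\sigma(\bar\phi)=\tau(\phi)=1$. By \eqref{S1}, for
$g,h\in\G$,
\[
\sigma(g_{12}Xh_{23})=\ep(g)\ep(h)\sigma(X),\qquad
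\tau(g_{23}Xh_{12})=\ep(g)\ep(h)\tau(X).
\]
Inserting \eqref{defpq}, rearranging \eqref{P4}, and using
$\ep_i(c)=\ep_i(\bar c)=\rho(1)$, we obtain
\begin{align*}
\Si(p^1)\,q\,\rho(p^2)&=\sigma\big(c_{1,2}\,\rho_1(\bar c_{2,3})\big)
=\sigma\big(\bar c_{12,3}\,\bar\phi\,c_{1,23}\big)
=\rho(1)\,\sigma(\bar\phi)\,\rho(1),\\
\rho(q^2)\,p\,S(q^1)&=\tau\big(\rho_1(c_{2,3})\,\bar c_{1,2}\big)
=\tau\big(\bar c_{1,23}\,\phi\,c_{12,3}\big)
=\rho(1)\,\tau(\phi)\,\rho(1).
\end{align*}
Both right hand sides equal $\rho(1)$.
\end{proof}

\end{document}
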